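\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}}
\newcommand{\wec}[1]{\mathbf{#1}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Schreier varieties by basis exchange]{Locally finite Schreier
varieties\\ by basis exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 08B20; Secondary: 08A40}
\keywords{Abelian algebra, exchange property, free algebra,
Nielsen variety, Schreier variety,
$\langle 0,1\rangle$-minimal algebra}

\begin{abstract}
Kearnes, Moorhead and Szendrei have classified the locally finite
varieties in which subalgebras of free algebras are free.
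We give a short, elementary proof of their theorem.
Each condition in the theorem is equivalent to the statement that
every term is invertible in every variable on which it depends,
and this statement allows Steinitz exchange to be carried out in
free algebras. The proof needs neither P\'alfy's Theorem, nor
commutator theory, nor a description of the free algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The theorem that subgroups of free groups are free is due to
Nielsen \cite{nielsen} for finitely generated subgroups and to
Schreier \cite{schreier} in general. Their names are now attached to
the corresponding properties of an arbitrary variety. In a
\textbf{Schreier variety} all subalgebras of free algebras are free,
and in a \textbf{Nielsen variety} this is required only of the
finitely generated ones.

Kearnes, Moorhead and Szendrei determined the locally finite varieties
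with these properties in \cite{KMS}. (See also the seminar slides
\cite{slides}, joint with Kompatscher.) Let $\V$ be nontrivial and
locally finite, and suppose that it satisfies a necessary condition on
constants, recalled in Section~\ref{terms}. Their result is the
equivalence of these statements:
\begin{enumerate}
\item $\V$ is Schreier.
\item $\V$ is Nielsen.
\item The finite members of $\V$ are $\gen{0,1}$-minimal.
\item Some finite, abelian, $\gen{0,1}$-minimal algebra generates $\V$.
\item Up to polynomial equivalence, the nonempty members of $\V$ are
  all $G$-sets for one finite group $G$, or are all vector spaces over
  one finite field.
\end{enumerate}
Items (1)--(4) form Theorem~4.1 of \cite{KMS}, and Item (5) appears in
the introduction to that paper.

Most of the work in \cite{KMS} goes into deriving (1) and (4) from (3).
The argument starts from P\'alfy's classification of minimal algebras
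\cite{palfy} and then computes the free algebras in three cases. The two
vector space cases use Herrmann's Theorem \cite{herrmann}, the
description of the clones of affine algebras, linearization, and a
direct decomposition of the free algebras.

We replace this with one exchange lemma (Lemma~\ref{exchange}).
If every term is invertible in each variable on which it depends, then
the usual procedure for extending an independent set of vectors to a
basis works in the free algebras of $\V$. It follows in a few lines
each that $\V$ is Schreier, that its free algebra of rank two generates
it, and that its members are abelian. This yields the equivalence of
(1)--(4) without distinguishing $G$-sets from vector spaces. Item (5) is
derived afterwards by a direct calculation. Beyond the basic properties
of free algebras, the only result we quote is Wedderburn's Theorem that
finite division rings are commutative \cite{wedderburn}, and it is
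needed only for (5).

The counting argument that obtains invertibility from (2) is taken from
\cite{KMS}, and we include it. The sources of the other ingredients are
given in Section~\ref{closing}.

\section{Bases, pseudoconstants, and invertible terms}\label{terms}

Throughout, $\V$ is a nontrivial locally finite variety. We write
$\m F(X)$ for its free algebra over $X$, $\m F(n)$ for its free algebra
of rank $n$, and $\gen{Y}$ for the subalgebra generated by $Y$. As in
\cite{KMS}, empty algebras are admitted, so $\m F(0)$ is empty when the
language has no \textbf{constant} ($0$-ary operation symbol).

A \textbf{basis} of an algebra in $\V$ is a free generating set.
Equivalently, it is a generating set $B$ such that
$\V\models p\approx q$ whenever $p(\wec b)=q(\wec b)$ for terms $p,q$
and a tuple $\wec b$ of distinct elements of $B$. We use three immediate
consequences of this description.
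\begin{enumerate}
\item[(B1)] A subset of a basis is a basis of the subalgebra it
  generates. In particular, the size of a free algebra does not decrease
  as its rank increases.
\item[(B2)] A generating set is a basis if each of its finite subsets is
  a basis of the subalgebra it generates.
\item[(B3)] No element of a basis is generated by the others,
  since $\V$ is nontrivial.
\end{enumerate}

A term $t(x,\wec y)$ \textbf{depends on} $x$ if
$\V\not\models t(x,\wec y)\approx t(x',\wec y)$. A unary term that does
not depend on its variable is a \textbf{pseudoconstant}. The condition
on constants from \cite{KMS} is
\begin{equation}\tag{C}\label{C}
\text{$\V$ has a constant or has no pseudoconstant.}
\end{equation}
It is observed there that every Nielsen variety satisfies \eqref{C}.
Indeed, suppose that $u$ is a pseudoconstant and that there is no
constant. If the nonempty subalgebra $\gen{u(x)}\leq\m F(x)$ were free,
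it would have a basis element $b=w(u(x))$ for some term $w$. Then
$b=w(u(b))$, so $\V\models x\approx w(u(x))\approx w(u(y))\approx y$,
a contradiction.

We need \eqref{C} only to know that, in any member of $\V$,
\begin{equation}\label{drop}
\text{if $t(x,\wec y)$ does not depend on $x$, then
$t(a,\wec b)\in\gen{\wec b}$.}
\end{equation}
This holds because $a$ may be replaced by any element of $\gen{\wec b}$,
and such an element exists: if $\wec b$ is the empty tuple, then $t$ is a
pseudoconstant and \eqref{C} supplies a constant.

Call $t(x,\wec y)$ \textbf{invertible in} $x$ if there is a term
$s(x,\wec y)$, its \textbf{inverse}, such that $\V$ satisfies
\begin{equation}\label{inverse}
s(t(x,\wec y),\wec y)\approx x
\qquad\text{and}\qquad
t(s(x,\wec y),\wec y)\approx x.
\end{equation}
The first identity implies the second. This is because a left inverse of
a self-map of a finite set is also a right inverse, and $\V$ is generated
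by its finite members. Our proof is organized around the condition
\begin{equation}\tag{I}\label{I}
\text{every term is invertible in each variable on which it depends.}
\end{equation}

Finally, we recall some terminology from \cite{HM}. A
\textbf{polynomial} of an algebra is an operation obtained from a term
operation by fixing some of its arguments. Two algebras on the same set
are \textbf{polynomially equivalent} if they have the same polynomials.
A finite algebra is \textbf{$\gen{0,1}$-minimal} if its nonconstant unary
polynomials are permutations; algebras with at most one element are
included. An algebra is \textbf{abelian} if it satisfies the
\textbf{term condition}
\[
t(\wec a,\wec c)=t(\wec a,\wec d)
\quad\Longrightarrow\quad
t(\wec b,\wec c)=t(\wec b,\wec d)
\]
for all terms $t$, or equivalently all polynomials $t$, and all tuples
$\wec a,\wec b,\wec c,\wec d$. It is enough to check this when $\wec a$
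and $\wec b$ have length one, since $\wec a$ can be changed into $\wec b$
one coordinate at a time.

\section{Free algebras in varieties with invertible terms}\label{free}

\begin{lm}\label{exchange}
\emph{(Exchange.)}
Assume \eqref{C} and \eqref{I}. If $a_1,\ldots,a_n$ are elements of a
free algebra $\m F$ of $\V$, and $a_i\notin\gen{a_1,\ldots,a_{i-1}}$ for
every $i$, then some basis of $\m F$ contains $a_1,\ldots,a_n$.
\end{lm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $B$ be a basis
containing $a_1,\ldots,a_{n-1}$, and choose a minimal finite set
$D\subseteq B$ with $a_n\in\gen{D}$. By hypothesis, some $b\in D$ is
different from $a_1,\ldots,a_{n-1}$. Write $a_n=t(b,\wec d)$, where
$\wec d$ lists $D-\{b\}$. The minimality of $D$ and \eqref{drop} show
that $t$ depends on its first variable, so $t$ has an inverse $s$ in that
variable. Consider the two endomorphisms of $\m F$ that fix $B-\{b\}$
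pointwise and send $b$ to $t(b,\wec d)$ and to $s(b,\wec d)$,
respectively. By \eqref{inverse} they are inverse to each other. Hence
the first is an automorphism, and it carries $B$ to a basis containing
$a_1,\ldots,a_n$.
\end{proof}

To \textbf{prune} a finite or transfinite sequence of elements of $\m F$
is to delete every entry that is generated by the entries before it. By
induction along the sequence, the surviving entries generate the same
subalgebra as the original ones. Any finitely many survivors, taken in
order, satisfy the hypothesis of Lemma~\ref{exchange}. We now prune three
sequences.

\begin{lm}\label{three}
Assume \eqref{C} and \eqref{I}. Then
\begin{enumerate}
\item $\V$ is a Schreier variety,
\item $\V$ is generated by $\m F(2)$, and
\item every member of $\V$ is abelian.
\end{enumerate}
\end{lm}

\begin{proof}
For Item~(1), let $\m S$ be a subalgebra of a free algebra $\m F$.
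Well-order $S$ and prune it. The survivors generate $\m S$, and any
finitely many of them lie in a basis of $\m F$. By (B1) and (B2), they
form a basis of $\m S$.

For Item~(2), let $p\approx q$ be an identity that fails in $\V$, and
regard $p$ and $q$ as distinct elements of a free algebra $\m F$. Pruning
$(p,q)$ gives a basis $B$ of $\m F$ and a set $Y\subseteq B$ with
$|Y|\leq 2$ and $p,q\in\gen{Y}$. Choose a map $B\to\{x,y\}$ that is
injective on $Y$. By (B1), the induced homomorphism $\m F\to\m F(x,y)$ is
injective on $\gen{Y}$, so it separates $p$ from $q$. Thus $p\approx q$
fails in $\m F(2)$.

For Item~(3), let $t(x,\wec y)$ be a term. In $\m F(x,x',\wec y)$, put
$u=t(x,\wec y)$ and $v=t(x',\wec y)$. We claim that $v\in\gen{x,x',u}$.
If not, then $x$, $x'$ and $v$ survive the pruning of $(x,x',u,v)$, so
there is a basis $B$ containing these three elements such that
$u\in\gen{B-\{v\}}$. Let $\varphi$ be the endomorphism that sends $v$ to
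$x'$ and all other elements of $B$ to $x$. Then $\varphi(u)\in\gen{x}$.
On the other hand, $\varphi(x)=\varphi(x')$ implies that
$\varphi(u)=\varphi(v)=x'$. This contradicts (B3) and proves the claim.

Hence there is a ternary term $k$ such that
\begin{equation}\label{klukovits}
\V\models t(x',\wec y)\approx k(x,x',t(x,\wec y)).
\end{equation}
In any member of $\V$, the equality $t(a,\wec c)=t(a,\wec d)$ now yields
\[
t(b,\wec c)=k(a,b,t(a,\wec c))=k(a,b,t(a,\wec d))=t(b,\wec d).\qedhere
\]
\end{proof}

These two lemmas suffice for the equivalence of statements (1)--(4) of
the Introduction. The next one is used only for statement (5).

\begin{lm}\label{structure}
Assume \eqref{C} and \eqref{I}.
\begin{enumerate}
\item If no term depends on two variables, then there is a finite group
  $G$ such that each nonempty member of $\V$ is polynomially equivalent
  to a $G$-set.
\item Otherwise, there is a finite field $\K$ such that each nonempty
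  member of $\V$ is polynomially equivalent to a $\K$-vector space.
\end{enumerate}
\end{lm}

\begin{proof}
For Item~(1), the invertible unary terms, taken modulo the identities of
$\V$, form a finite group $G$ under composition, and $G$ acts on each
member of $\V$. A term that depends only on $x_i$ is equivalent to
$g(x_i)$ for a unary term $g$, and $g\in G$ by \eqref{I}. So the
polynomials of a member of $\V$ are the constant operations and the
operations $g(x_i)$ with $g\in G$, as required.

For Item~(2), let $t(u,v,\wec w)$ depend on $u$ and $v$, and abbreviate
$t(u,v,y,\ldots,y)$ by $u\cdot v$. Inverting $t$ in $u$ and in $v$, and
substituting $y$ for each variable of $\wec w$, we get terms $u/v$ and
$u\backslash v$ in the variables $u,v,y$ that satisfy
\[
(u/v)\cdot v\approx u,\qquad (u\cdot v)/v\approx u,\qquad
u\cdot(u\backslash v)\approx v.
\]
The last two identities give $y/(y\backslash y)\approx y$. Therefore the
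term $m(x,y,z)=(x/(y\backslash y))\cdot(y\backslash z)$ satisfies
$m(x,y,y)\approx x$ and $m(y,y,z)\approx z$.

Given $\m A\in\V$ and an element $0\in A$, define $a+b=m(a,0,b)$. Then
$0$ is a two-sided neutral element for $+$. Tuples are added
coordinatewise.

\begin{clm}\label{additive}
If $f$ is a polynomial of $\m A$ and $f(\wec 0)=0$, then
$f(\wec a+\wec b)=f(\wec a)+f(\wec b)$ for all $\wec a,\wec b$.
\end{clm}

\cproof
Both sides of
$f(\underline{\wec 0}+\wec b)+f(\wec 0)=
f(\underline{\wec 0}+\wec 0)+f(\wec b)$
equal $f(\wec b)$. Since $\m A$ is abelian by Lemma~\ref{three}, we may
replace the underlined tuples by $\wec a$.
\cqed
\medskip

For $f(x,y)=x+y$, the claim says that $(a+b)+(c+d)=(a+c)+(b+d)$. Setting
$c=0$ gives associativity, and setting $a=d=0$ gives commutativity. For
$f=m$, the claim gives $m(a,b,c)=a+m(0,b,0)+c$, and in particular
$0=m(b,b,0)=b+m(0,b,0)$. Thus $\gen{A;+}$ is an abelian group in which
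$m(a,b,c)=a-b+c$.

Let $\K$ be the finite set of all $r(x,y)\in\m F(x,y)$ with $r(y,y)=y$.
Give it the zero element $y$, the unit element $x$, and the operations
\[
r+s=m(r,y,s),\qquad -r=m(y,r,y),\qquad rs=r(s,y).
\]
For $r\in\K$ and $a\in A$, put $ra=r(a,0)$. By Claim~\ref{additive}, this
defines a map $\K\to\operatorname{End}\gen{A;+}$, and the definitions
show that this map preserves the five operations just listed. When
$\m A=\m F(x,y)$ and $0=y$, the map is injective, because $r$ sends the
element $x$ to $r$. Hence $\K$ is a ring, and $\gen{A;+}$ is a
$\K$-module for every choice of $\m A$ and $0$.

A nonzero $r\in\K$ depends on $x$, since otherwise $r=r(y,y)=y$. By
\eqref{I}, $s(r(x,y),y)\approx x$ for some term $s$. Substituting $y$ for
$x$ shows that $s\in\K$, and then $sr=1$. So $\K$ is a finite division
ring, which is a field by Wedderburn's Theorem.

The vector space operations on $A$ are polynomials of $\m A$ by
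construction. Conversely, let $p(x_1,\ldots,x_n)$ be a term, and define
$r_i\in\K$ by
\[
r_i(x,y)=m\bigl(p(y,\ldots,y,x,y,\ldots,y),\,p(y,\ldots,y),\,y\bigr),
\]
with $x$ in the $i$th place. The polynomial $f(\wec x)=p(\wec x)-p(\wec 0)$
satisfies $f(\wec 0)=0$ and $f(0,\ldots,a,\ldots,0)=r_ia$. By
Claim~\ref{additive}, $p(\wec a)=r_1a_1+\cdots+r_na_n+p(\wec 0)$. Hence
$\m A$ and the vector space have the same polynomials.
\end{proof}

\section{The Main Theorem}\label{main}

We can now prove the theorem of \cite{KMS}, with \eqref{I} added to the
list of equivalent conditions.

\begin{thm}\label{main_thm}
For a nontrivial locally finite variety $\V$ that satisfies \eqref{C},
the following conditions are equivalent.
\begin{enumerate}
\item $\V$ is Schreier.
\item $\V$ is Nielsen.
\item The finite members of $\V$ are $\gen{0,1}$-minimal.
\item Some finite, abelian, $\gen{0,1}$-minimal algebra generates $\V$.
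\item Up to polynomial equivalence, the nonempty members of $\V$ are
  all $G$-sets for one finite group $G$, or are all vector spaces over
  one finite field.
\item $\V$ satisfies \eqref{I}.
\end{enumerate}
\end{thm}

\begin{proof}
[(6)$\Rightarrow$(1), (3), (4), (5)]
A nonconstant unary polynomial has the form $t(x,\wec c)$ for a term $t$
that depends on $x$, so it is a permutation by \eqref{inverse}. This
proves (3). Lemma~\ref{three} gives (1). Together with (3), it also gives
(4), with $\m F(2)$ as the generating algebra. Lemma~\ref{structure}
gives (5).

[(1)$\Rightarrow$(2) and (5)$\Rightarrow$(3)]
The first implication is trivial. The second holds because the
nonconstant unary polynomials of $G$-sets and of vector spaces are
permutations.

It remains to derive (6) from each of (2), (3) and (4). Fix a term
$t(x,\wec y)$ that depends on $x$. We need only produce the first
identity in \eqref{inverse}.

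[(2)$\Rightarrow$(6)]
This is the argument of \cite[Claim~4.2]{KMS}. Let $n$ be the length of
$\wec y$, and let $\m T=\gen{t,\wec y}\leq\m F(x,\wec y)$. Since $t$
depends on $x$, we have $t\notin\gen{\wec y}$, so $|\m T|>|\m F(n)|$. By
(2), $\m T$ is free, and by (B1) its rank must exceed $n$. Hence
$|\m T|\geq|\m F(n+1)|$, and finiteness forces $\m T=\m F(x,\wec y)$. In
particular, $x=s(t,\wec y)$ for some term $s$.

For the last two implications, define the iterates of $t$ by $t_0=x$ and
$t_{j+1}=t_j(t(x,\wec y),\wec y)$. If $\V\models t_N\approx x$ for some
$N\geq 1$, then $t_{N-1}$ is the required inverse.

[(3)$\Rightarrow$(6)]
The polynomial $z\mapsto t(z,\wec y)$ of the finite algebra
$\m F(x,x',\wec y)$ takes different values at $x$ and $x'$. By (3) it is
a permutation, say of order $N$. Then $t_N(x,\wec y)=x$ in this free
algebra, so $\V\models t_N\approx x$.

[(4)$\Rightarrow$(6)]
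Let $\m A$ be a generating algebra as in (4). Since $t$ depends on $x$,
some polynomial $t(x,\wec c)$ of $\m A$ is nonconstant, and hence is a
permutation. For any tuple $\wec d$, the term condition gives
\[
t(a,\wec d)=t(b,\wec d)\quad\Longrightarrow\quad
t(a,\wec c)=t(b,\wec c)\quad\Longrightarrow\quad a=b.
\]
So every $t(x,\wec d)$ is a permutation of $A$. With $N=|A|!$, the
identity $t_N\approx x$ therefore holds in $\m A$, and hence in $\V$.
\end{proof}

Since Nielsen varieties satisfy \eqref{C}, we also recover the form of
the theorem stated in the abstract of \cite{KMS}: among nontrivial
locally finite varieties, the Schreier varieties are exactly those that
satisfy both \eqref{C} and (3).

\section{Closing Remarks}\label{closing}

The theorem, the conventions on constants, and the choice of $\m F(2)$ as
a generating algebra are due to \cite{KMS}. Condition \eqref{I} occurs
there too, as an intermediate step from (2) to (3), and our proofs of
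(2)$\Rightarrow$(6)$\Rightarrow$(3) follow that paper. The simplification
comes from returning to \eqref{I} from (3) and (4), and then deriving
freeness, finite generation and the term condition from it by exchange.
The devices used for the return are standard. Iterating a term until it
becomes the identity is common in \cite{HM}, and the use of the term
condition to transfer injectivity from $t(x,\wec c)$ to $t(x,\wec d)$ can
be found, for example, in the proof of \cite[Lemma~3.5]{KKS}.
\bigskip

Lemma~\ref{exchange} adapts the Steinitz exchange argument of linear
algebra. It implies that the free algebras of $\V$ are
\emph{independence algebras} in the sense of Gould \cite{gould}, which go
back to the $v^*$-algebras of Narkiewicz \cite{narkiewicz}. The passage
from exchange to bases of subalgebras, as in Lemma~\ref{three}(1), is a
basic fact of that theory. Urbanik's representation theorem for these
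algebras \cite{urbanik} is related to Lemma~\ref{structure}, but we do
not use it.
\bigskip

The identities \eqref{klukovits} are those by which Klukovits
\cite{klukovits} characterized Hamiltonian varieties, in which every
nonempty subuniverse is a congruence class. It is well known that they
imply the term condition. Kiss and Valeriote \cite{KV} proved the much
harder converse for locally finite varieties. We do not need that result,
because exchange produces the terms $k$ directly.
\bigskip

The proof of Lemma~\ref{structure} is assembled from classical arguments.
The term $m$ is Maltsev's term for quasigroups \cite{maltsev}, and the
calculation following it is a version of the proof that abelian algebras
with a Maltsev term are affine, due to Smith \cite{smith} and Gumm
\cite{gumm}. The conclusion is the case of P\'alfy's Theorem
\cite{palfy} that is relevant here, extended to infinite members as in
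\cite{KMS}. It has a short proof in our setting because \eqref{I} makes a
term invertible for all values of its parameters at once, and because the
term condition is already available from Lemma~\ref{three}.

\end{document}
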